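# Two-dimensional Euler flows with linear dispersion: finite-time blow-up and sparse Galerkin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler equation on the two-dimensional torus with an additional linear term, given by a skew-adjoint Fourier multiplier. Such a term preserves both energy and enstrophy. We show that it can nevertheless destroy global regularity. For one multiplier with a smooth symbol of finite order, a smooth unforced solution blows up in finite time, and strengthening the dispersion does not prevent this. The blow-up is stable under analytic perturbations of the datum, and it occurs for data that are arbitrarily small in $C^\infty$. We also prove blow-up for the Euler equation restricted to a set of Fourier modes of dimension zero.

## 1. Introduction

Let $\omega$ be the vorticity of an ideal incompressible fluid on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, and let $u=\nabla^\perp\Delta^{-1}\omega$ be its velocity. If the medium supports linear waves, the equation of motion takes the form
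$$
\partial_t\omega+u\cdot\nabla\omega=\beta Q\omega .\tag{1.1}
$$
Here $Q$ is a real skew-adjoint Fourier multiplier and $\beta\in\mathbb R$ is the strength of the dispersion. For every $Q$, the energy $\int|u|^2$ and the enstrophy $\int\omega^2$ are conserved, and the linear flow is an isometry of each space $H^s$. The question is whether smooth solutions of (1.1) must be global.

The following is known.

- For $Q=0$ the answer is yes, by the maximum principle for $\omega$; see [10]. The argument extends to the $\beta$-plane equation, where $Q\omega$ is a component of $u$; see [6] for this model.
- Already for multipliers of order zero, such as a Riesz transform, the maximum principle is lost. Elgindi and Masmoudi [5] proved ill-posedness in $L^\infty$ for equations of this kind. Their result does not produce a singularity from smooth data.
- Karlsen, Tang and Wang [9, Section 8.3.3] raise the corresponding question for skew-adjoint multipliers with a random modulation in time. Our concern here is the deterministic equation.

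A related modification keeps only a prescribed set $S$ of Fourier modes:
$$
\partial_t\omega+P_S(u\cdot\nabla\omega)=0,\qquad \omega=P_S\omega .\tag{1.2}
$$
For finite $S$ this is a Galerkin system. Infinite sparse sets were used by Frisch, Pomyalov, Procaccia and Ray [8] to study turbulence in non-integer dimension. Energy and enstrophy are again conserved. In three dimensions, blow-up is known for an averaged equation (Tao [13]) and for a Fourier-restricted one (Miller [12]). Those models have no conserved enstrophy.

We show that both (1.1) and (1.2) can blow up. To our knowledge, no singular solution with smooth data was known for any $Q$ in (1.1) or any $S$ in (1.2). The next two subsections fix the setting.

### 1.1. Function spaces and symbols

Vorticities are real and have mean zero. We identify $\omega=\sum_{k\ne0}\omega_ke^{ik\cdot x}$ with its sequence of coefficients, and put
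$$
\|\omega\|_{H^s}^2=\sum|k|^{2s}|\omega_k|^2,\qquad 
\mathcal A=\Big\{f:\ \sum e^{2|k|}|f_k|^2\le1\Big\}.
$$
An unlabelled norm is an $\ell^2$ norm or an operator norm. Inner products are antilinear in the first argument. For $S=-S\subset\mathbb Z^2\setminus\{0\}$, $P_S$ is the projection onto the modes in $S$.

A *dispersive operator of order $r$* is a multiplier $(Q\omega)_k=iq(k)\omega_k$, where $q\in C^\infty(\mathbb R^2;\mathbb R)$ is odd and
$$
|\partial^\alpha q(\xi)|\le C_\alpha(1+|\xi|)^{r-|\alpha|}\qquad\text{for all }\alpha .
$$

### 1.2. The equations

Write $B(\omega)=-u\cdot\nabla\omega$ and $l\times m=l_1m_2-l_2m_1$. Then
$$
B(\omega)_k=\frac12\sum_{l+m=k}\gamma(l,m)\,\omega_l\omega_m,\qquad 
\gamma(l,m)=(l\times m)\big(|m|^{-2}-|l|^{-2}\big).\tag{1.3}
$$
Since $l\times m=l\times k=k\times m$, we have $|\gamma(l,m)|\le2|k|$.

The classical energy method [10, Chapter 3] applies to (1.1) and (1.2), because $Q$ and $P_S$ drop out of all $H^s$ energy estimates. Thus a smooth datum $\omega_0$ has a unique smooth solution on a maximal interval $[0,T_*)$. Moreover $\|\omega(t)\|=\|\omega_0\|$, $T_*\ge c/\|\omega_0\|_{H^2}$, and
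$$
T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\|\nabla u\|_{L^\infty}\,dt=\infty .\tag{1.4}
$$

## 2. Blow-up under dispersion and under restriction of the modes

### 2.1. Blow-up under dispersion

**Theorem 2.1.** *There exist a dispersive operator $Q$ of order $21$ and $\omega_*\in C^\infty(\mathbb T^2)$ with the following property. For every $|\beta|\ge1$ and every $f\in\mathcal A$, the solution of (1.1) with datum $\omega_*+f$ has $T_*\le1$.*

If $\omega$ solves (1.1), then $\varepsilon\omega(\varepsilon t)$ solves it with $\varepsilon\beta$ in place of $\beta$. This gives the next statement.

**Corollary 2.2.** *Let $Q$ and $\omega_*$ be as above, and let $0<\varepsilon\le|\beta|$. The solution of (1.1) with datum $\varepsilon\omega_*$ blows up at a time between $c/\varepsilon$ and $1/\varepsilon$, where $c=c(\omega_*)>0$.*

In particular, for every $\beta\neq0$, each $C^\infty$ neighbourhood of zero contains data that blow up.

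### 2.2. Blow-up for a sparse Galerkin system

**Theorem 2.3.** *There exist a set $S=-S$ with*
$$
\#\{k\in S:|k|\le R\}\le\exp\big(C(\log R)^{2/3}\big),\qquad R\ge2,
$$
*and a smooth $\omega_*=P_S\omega_*$ such that, for every $f\in\mathcal A$, the solution of (1.2) with datum $\omega_*+P_Sf$ has $T_*\le1$.*

Here is the plan of the proofs. The set $S$ is divided into generations. Each generation amplifies a tiny seed in the next one through a linear instability. The new generation receives little enstrophy, but it has many more modes, and these act coherently. It therefore drives the following generation at a much higher rate.

Two kinds of generation alternate. A long chain of triads raises the frequency, and it needs its driving waves to agree very accurately. A family of short chains, all solving the same linear equation, supplies such waves.

For Theorem 2.1 we choose $q$ to vanish on $S$ and to make every other triad strongly non-resonant. The part of the solution on $S$ then solves (1.2) up to an error which the cascade tolerates.

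**Remarks.** (1) The symbol is built for the purpose and its order is large. The theorem does not decide the case of a Riesz transform, or of any other multiplier of order zero.

(2) Several ideas come from earlier work.

- A blow-up assembled from designed interactions is due to Tao [13]. Sparse resonant sets arranged in generations are due to Colliander, Keel, Staffilani, Takaoka and Tao [3].
- Successive linear amplification of small layers is used by Córdoba and Martínez-Zoroa [4].
- The triad instability goes back to Fjørtoft [7], and its analysis along a chain of modes to Meshalkin and Sinai [11].
- The reduction to resonant triads follows Babin, Mahalov and Nicolaenko [2]. We carry it out by integrating by parts in time, as in [1].

### 2.3. Dispersion without blow-up

The order of $Q$ alone does not determine the answer.

**Proposition 2.4.** *There is a dispersive operator of order $21$, with no resonant non-collinear triads, for which all smooth solutions of (1.1) with $\beta\ne0$ are global.*

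## 3. Construction of the set and of the datum

Fix a sufficiently large odd integer $n_0$. In Sections 3 and 4, the constants $c,C>0$ are absolute. For $n\ge n_0-2$ put
$$
\lambda_n=2^{n^3/2},\quad M_n=(n!)^{40},\quad D_n=\lfloor2^{n^3-n^{5/2}}\rfloor,\quad h_n=\lfloor\log\log n\rfloor .
$$
We write $\nu_n$ for any quantity bounded by $2^{-n^{9/4}+Cn^2}$. Note that $M_n\le2^{n^2}$ and $D_{n+1}>4M_nD_n$.

### 3.1. The chains

Define the horizontal sets
$$
I_n=\{(xD_n,0):x=1,\dots,M_n\},\quad X_n^0=I_{n-1}+I_n,\quad X_n^1=I_{n-2}+(I_{n-1}+I_{n-1})+I_n .
$$
Each point of $X_n^0$ or $X_n^1$ has a unique decomposition into the two or three displayed summands. Also $X_n^1=X_{n-1}^0+X_n^0$.

A *chain* $\pi$ of generation $n$ is a sequence of lattice points $k_0,\dots,k_{J_n}$, where
$$
J_{n_0}=0,\qquad J_n=1\ \ (n\text{ even}),\qquad J_n=2^{6n^2}\ \ (n>n_0\text{ odd}).
$$
Its $j$th *block* is $k_j+X_n^{j\bmod2}$. Its *outlet* is the position $o=J_n$ if $n$ is odd, and $o=0$ if $n$ is even. In both cases $o$ is even. Put $p^\pi=k_o$.

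The *link* $j$ joins the positions $j$ and $j+1$. It is *driven* by a chain $\pi(j)$ of generation $n-1$, and we require
$$
k_{j+1}=k_j+(-1)^jp^{\pi(j)} .\tag{3.1}
$$

Each odd generation has one chain, and this chain drives all links of the next generation.

For even $n$, divide the links $0\le j<J_{n+1}$ of generation $n+1$ into groups. The first and the last link each form a group. The others are grouped by parity and by the interval $[2^i,2^{i+1})$ containing them. Generation $n$ has one chain for each group, and that chain drives the group. It has sign $+$ if the links in the group are even, and sign $-$ if they are odd.

Thus each generation has at most $Cn^2$ chains. Let $\ell_\pi$ be one plus the largest link driven by $\pi$. Every link $j$ driven by $\pi$ satisfies $\ell_\pi/2\le j+1\le\ell_\pi$.

It remains to choose the starting points $k_0$. Identify $\mathbb R^2$ with $\mathbb C$. In generation $n_0$ take $k_0=(2^{n_0^3},1)$. For even $n$ put $K_n=K_{n+1}=p/2$, where $p$ is the outlet point of generation $n-1$. For $n>n_0$, define the *ideal positions*
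$$
\begin{aligned}
&\bar k_0=(1\pm i)K_n,\quad\bar k_1=(3\pm i)K_n&&(n\text{ even, chain of sign }\pm),\\
&\bar k_j=\big(\tfrac12(-1)^{j+1}+(j+1)i\big)K_n&&(n\text{ odd}).
\end{aligned}
$$
They satisfy (3.1) with the ideal drivers $\bar p=2K_n$ for even $n$, and $\bar p=(1\pm i)K_n$ for odd $n$.

We shall choose $k_0$ within distance $2^{n^3-n^{9/4}}$ of $\bar k_0$. For any such choices, induction gives $\log_2|K_n|=n^3+O(n^2)$. It also shows that every point of a block of generation $n$, or of an outlet block driving it, lies within $\nu_n|K_n|$ of its ideal position.

Let $S_n$ be the union of the blocks of generation $n$ and their negatives, and let $S=\bigcup_{n\ge n_0}S_n$. We write $S_{<n}$ and $S_{\ge n}$ for the partial unions. Then
$$
\#S_n\le2^{Cn^2},\qquad \log_2|k|=n^3+O(n^2)\quad(k\in S_n).\tag{3.2}
$$
This gives the counting bound in Theorem 2.3.

Let $G_n(j)$ be the set of sums of $j$ elements of $S_{<n}\cup\{k\in\mathbb Z^2:|k|\le\lambda_n\}$. It increases with $n$ and with $j$.

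**Lemma 3.1.** *The starting points can be chosen so that the following hold.*

*(a) The blocks and their negatives are disjoint. Each point of $S_n$ is at distance at least $D_{n-2}$ from all other points of $S$.*

*(b) $S_n\cap G_n(3^{h_n+1})=\emptyset$.*

*(c) Up to order and overall sign, the only zero sums of three points of $S$ are the relations $k=l+m$ in which $l$ lies in the even block of a link, $k$ lies in its odd block, and $m$ lies in the outlet block of the chain driving that link.*

*Proof.* Regard the vertical coordinates of the starting points as variables, ordered generation by generation. By (3.1), the vertical coordinate of a block is an integer linear form in these variables. This form contains the variable of its own chain with coefficient $1$. All its other variables belong to earlier generations.

Consider a signed sum of the forms of three blocks, and let $N$ be the highest generation among the blocks. Suppose that no variable of generation $N$ survives in the sum. Then exactly two of the blocks have generation $N$. They lie in one chain and carry opposite signs. If they coincide, the sum is plus or minus the form of the third block.

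If they do not coincide, their difference is a signed sum of outlet forms of generation $N-1$. No cancellation occurs here, because even and odd links have different drivers. Suppose that no variable of generation $N-1$ survives either. Then the two blocks are adjacent, and the third lies in the chain driving their link. If the third block is the outlet, we obtain the relation described in (c). Otherwise a variable of generation $N-2$ survives.

Consequently, the sum vanishes identically only in the case described in (c). Moreover, for a given variable of generation $n$, at most $2^{Cn^2}$ distinct sums have it as their last variable. To ensure (c), it is enough to forbid one value of the variable for each of these sums. The value $1$ is admissible for the first variable.

Now choose the starting points in order. In generation $n>n_0$ there are at least $2^{2n^3-2n^{9/4}}$ candidates for each.

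- Condition (c) excludes $2^{Cn^2}$ horizontal lines, hence at most $2^{n^3+Cn^2}$ candidates.
- Since $3^{h_n+1}\le n^{1/4}$, the set $G_n(3^{h_n+1})$ has at most $2^{Cn^{9/4}}\lambda_n^2$ points. So (b) excludes at most $2^{n^3+Cn^{9/4}}$ candidates.
- Keeping the new blocks at distance $D_n$ from all points already constructed excludes at most $2^{Cn^2}D_n^2$ candidates.

Some candidate remains. The separation within one chain and its negative follows from the ideal positions and the definition of $X_n^0$ and $X_n^1$. Generation $n_0$ satisfies (a) and (b) directly. ∎

### 3.2. The equations along a chain

Let $z=P_Sz$ with $\|z\|\le1$, and put
$$
y_n=\|P_{S_n}z\|,\qquad Y_n=\|P_{S_{\ge n}}z\| .
$$
Consider a relation $k=l+m$ as in Lemma 3.1(c). Put $\chi=(l\times m)/|m|^2$ and $w(\xi)=1-|m|^2/|\xi|^2$. By (1.3), its contributions to $B(z)_k$, $B(z)_l$ and $B(z)_m$ are, respectively,
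$$
\chi\,w(l)\,z_mz_l,\qquad-\chi\,w(k)\,\bar z_mz_k,\qquad(l\times m)\big(|l|^{-2}-|k|^{-2}\big)\bar z_lz_k .\tag{3.3}
$$
For link $j$, the first two coefficients are $O(j+1)$ and the third is $O(1/(j+1))$.

Let $w_j$ be the value of $w$ at the ideal position $j$. Let $b_j$ be the ideal value of $|\chi|\,|w_jw_{j+1}|^{1/2}$ for link $j$. Explicitly,
$$
\begin{aligned}
&w_0=-1,\quad w_1=\tfrac35,\quad b_0=\tfrac12\sqrt{3/5}&&(n\text{ even}),\\
&w_j=1-\frac{2}{\frac14+(j+1)^2},\quad b_j=\tfrac12\big(j+\tfrac32\big)|w_jw_{j+1}|^{1/2}&&(n>n_0\text{ odd}).
\end{aligned}
$$
In both cases $w_0<0<w_j$ for $j\ge1$, and $\frac12\le|w_j|\le1$. For $n=n_0$ put $w_0=1$.

Let $\mathcal H_n$ be the direct sum, over $0\le j\le J_n$, of $\ell^2(I_{n-1})$ for even $j$ and $\ell^2(I_{n-2})\otimes\ell^2(I_{n-1}+I_{n-1})$ for odd $j$. For a chain $\pi$ of generation $n$, define $Z^\pi\in\mathcal H_n\otimes\ell^2(I_n)$ and $A^\pi\in\ell^2(X_n^0)$ by
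$$
Z_j^\pi=\pm|w_j|^{1/2}\,z|_{\text{block }j},\qquad A^\pi=z|_{\text{outlet block}} .
$$
The sign is $+$ at the outlet. The other signs are chosen successively so that, on each link, the ideal coefficient leading from position $j$ to position $j+1$ is positive.

For $A\in\ell^2(X_{n-1}^0)$, let $T[A]$ be convolution with $A$, acting from an even summand of $\mathcal H_n$ to an odd one. The triangle and Cauchy–Schwarz inequalities in the variable $I_{n-1}$ give
$$
\|T[A]\|\le\sqrt{M_{n-1}}\,\|A\| .\tag{3.4}
$$
Put $T_j=b_jT[A^{\pi(j)}]$ for even $j$ and $T_j=b_jT[A^{\pi(j)}]^*$ for odd $j$. Define $L_n$ on $\mathcal H_n$ by
$$
(L_nc)_0=T_0^*c_1,\qquad(L_nc)_j=T_{j-1}c_{j-1}-T_j^*c_{j+1}\quad(1\le j\le J_n),\tag{3.5}
$$
where the last term is omitted for $j=J_n$. Put $L_{n_0}=0$. The operator $L_n$ is the same for all chains of generation $n$, and we let it act trivially on the factor $\ell^2(I_n)$.

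By Lemma 3.1(c) and (3.3), the restriction of $B(z)$ to $\pi$, written in the coordinates $Z^\pi$, equals $L_nZ^\pi+g^\pi$, where
$$
\|g^\pi\|\le\nu_ny_n+C\ell_\pi^{-1}\sqrt{M_n}\,y_{n+1}^2 .\tag{3.6}
$$
The first term accounts for replacing the coefficients by their ideal values. The second bounds the third expression in (3.3), summed over the links driven by $\pi$; it follows from (3.4) by duality. The same estimates give
$$
\|L_n\|\le2^{Cn^2}y_{n-1},\qquad\|P_{S_n}B(z)\|\le2^{Cn^2}\big(y_{n-1}y_n+y_{n+1}^2\big),\tag{3.7}
$$
with $y_{n_0-1}=0$.

### 3.3. The growing mode

**Lemma 3.2.** *Let $n>n_0$ and $J=J_n$. There are weights $\kappa_\pi\in(0,1]$ for the chains of generation $n-1$, at least one of them equal to $1$, a number $\sigma_n\in[n^{-2},1]$, and numbers $e_0,\dots,e_J>0$ with the following properties. With $\theta_j=\kappa_{\pi(j)}b_j$ and $\theta_J=0$,*
$$
\sigma_ne_0=\theta_0e_1,\qquad\sigma_ne_j=\theta_{j-1}e_{j-1}-\theta_je_{j+1}\quad(1\le j\le J).\tag{3.8}
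$$
*Moreover $\sum_{j\text{ odd}}e_j^2=1$, $e_0^2=\sum_{j\ge1}e_j^2$, and $c\le e_0,e_o\le C$.*

*Proof.* The identity for $e_0^2$ follows from (3.8): multiply the $j$th equation by $e_j$ and sum over $j\ge1$. For even $n$ take $\kappa_\pi=e_0=e_1=1$ and $\sigma_n=b_0$.

Let $n$ be odd and put $\sigma=\sigma_n=n^{-2}$. Take $\theta_j=b_j$ for $1\le j\le J-2$, and set
$$
e_J=n,\qquad e_{J-1}=J^{-1/2},\qquad\theta_{J-1}=\sqrt J/n .
$$
Then (3.8) holds for $j=J$. The equations for $j=J-1,\dots,2$ determine positive numbers $e_{J-2},\dots,e_1$, and $e_{J-2}\asymp J^{-1/2}$.

Put $x_j=e_j\sqrt{j+1}$. For $2\le j\le J-2$,
$$
x_{j-1}=\frac{b_j}{b_{j-1}}\sqrt{\frac j{j+2}}\;x_{j+1}+\frac\sigma{b_{j-1}}\sqrt{\frac j{j+1}}\;x_j .
$$
Both coefficients are positive. The first is $1+O(j^{-2})$ and the second is $O(\sigma/j)$. Since $\sigma\log J\le C$, it follows that $x_j\asymp1$ for $1\le j<J$.

Finally, put $\Theta=\sigma e_1+b_1e_2\asymp1$, $e_0=(\Theta e_1/\sigma)^{1/2}\asymp n$ and $\theta_0=\Theta/e_0$. Then (3.8) holds for $j=0,1$. The weights $\theta_0/b_0$ and $\theta_{J-1}/b_{J-1}$ are less than $1$, and all other weights equal $1$. Since $\sum_{j\text{ odd}}e_j^2\asymp\log J\asymp n^2$, normalizing this sum completes the proof. ∎

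**Lemma 3.3.** *In (3.5), replace each $T[A^{\pi(j)}]$ by $\kappa_{\pi(j)}T(t)$, where $T(t)$ is a continuous family of operators. The solutions of the resulting equation $\dot c=L^0c$ satisfy*
$$
\|c(t)\|\le C\exp\Big(\sigma_n\int_{t'}^t\|T\|\Big)\|c(t')\|,\qquad t'\le t .
$$

*Proof.* Put
$$
\mathsf a=e_0c_0-\sum_{j\ge2\text{ even}}e_jc_j,\qquad\mathsf b=\sum_{j\text{ odd}}e_jc_j,\qquad 
\mathcal N=-\|c_0\|^2+\sum_{j\ge1}\|c_j\|^2+2\|\mathsf a\|^2 .
$$
By (3.5), $\mathcal N-2\|\mathsf a\|^2$ is constant. By (3.8), $\dot{\mathsf a}=\sigma_nT^*\mathsf b$. Hence $\dot{\mathcal N}\le4\sigma_n\|T\|\,\|\mathsf a\|\,\|\mathsf b\|$.

Let $x=\|c_0\|$, $y^2=\sum_{j\ge2\text{ even}}\|c_j\|^2$ and $d^2=\sum_{j\ge2\text{ even}}e_j^2=e_0^2-1$. Then $\|\mathsf a\|\ge e_0x-dy$, and
$$
(e_0x-dy)^2-(x^2-y^2)=(dx-e_0y)^2 .
$$
Considering the cases $x\ge y$ and $x<y$, we get $\|\mathsf a\|^2\ge x^2-y^2$. Therefore
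$$
\mathcal N\ge\|\mathsf a\|^2+\sum_{j\text{ odd}}\|c_j\|^2\ge\|\mathsf a\|^2+\|\mathsf b\|^2,
$$
and so $\dot{\mathcal N}\le2\sigma_n\|T\|\mathcal N$.

Also $y\le x+\sqrt{\mathcal N}$, which gives $(e_0-d)x\le\|\mathsf a\|+d\sqrt{\mathcal N}$. Since $e_0-d\ge1/(2e_0)\ge c$, we conclude that $\mathcal N\asymp\|c\|^2$. Gronwall's lemma finishes the proof. ∎

The next lemma shows that an error in the phase of the driver is halved in the amplified wave.

**Lemma 3.4.** *Let $\phi$ and $f(\tau)$ be unit vectors in a Hilbert space, with $f$ continuous and $\|f-\phi\|\le\delta\le c$. Suppose that*
$$
\zeta'=\langle f,\eta\rangle,\qquad\eta'=\zeta f,\qquad\zeta(0)=1,\quad\eta(0)=\phi .
$$
*Then $\big|\log|\zeta|-\tau\big|\le C\delta^2\tau$ and $|\arg\zeta|\le\delta/2+C\delta^2(1+\tau)$.*

*Proof.* The quantity $\|\eta\|^2-|\zeta|^2$ is constant, so $\|\eta\|=|\zeta|\ne0$. The unit vector $\mu=\eta/\zeta$ satisfies $\mu'=f-\langle f,\mu\rangle\mu$, and $\zeta'/\zeta=\langle f,\mu\rangle$.

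Write $\mu=\phi+r$ and $f=\phi+g$. Then
$$
r'=g-r-\big(\langle\phi,r\rangle+\langle g,\phi\rangle\big)\phi+O\big(\delta\|r\|+\|r\|^2\big).
$$
Hence $\frac12(\|r\|^2)'\le-\|r\|^2+C\delta\|r\|+C\|r\|^3$, and $\|r\|\le C\delta$. The first claim follows from $\operatorname{Re}\langle f,\mu\rangle=1-\frac12\|f-\mu\|^2$.

Put $x=\operatorname{Im}\langle\phi,r\rangle$ and $g_0=\operatorname{Im}\langle\phi,g\rangle$. Then $x'=2(g_0-x)+O(\delta^2)$, so $|x|\le\delta+C\delta^2$. Finally,
$$
(\arg\zeta)'=x-g_0+O(\delta^2)=-\tfrac12x'+O(\delta^2).
$$
Integration gives the second claim. ∎

### 3.4. The datum

Let $\mathbf 1_n\in\ell^2(I_n)$ be the constant positive vector of norm one. Convolution with $\mathbf 1_{n-1}$ maps $\ell^2(I_{n-1})$ to $\ell^2(I_{n-1}+I_{n-1})$. Its norm $\Gamma_n$ satisfies
$$
\tfrac12\sqrt{M_{n-1}}\le\Gamma_n\le\sqrt{M_{n-1}},
$$
where the lower bound comes from applying it to $\mathbf 1_{n-1}$. Choose unit vectors $\phi_n,\psi_n$ such that this operator sends $\phi_n$ to $\Gamma_n\psi_n$ and its adjoint sends $\psi_n$ to $\Gamma_n\phi_n$.

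For $\zeta\in\mathbb C$ and $\eta\in\ell^2(I_{n-2})$, let $E_n(\zeta,\eta)\in\mathcal H_n$ have the components
$$
e_j\zeta\phi_n\quad(j\text{ even}),\qquad e_j\,\eta\otimes\psi_n\quad(j\text{ odd}),
$$
with $e_0=1$ when $n=n_0$. Put
$$
a_{n_0}=M_{n_0}^{-1/4},\qquad a_n=\lambda_n^{-h_n}\quad(n>n_0).
$$
Define the real function $\omega_*=P_S\omega_*$ by prescribing, on each chain $\pi$ of generation $n$, the coordinates
$$
Z^\pi=\kappa_\pi a_n\,E_n(1,\phi_{n-1})\otimes\mathbf 1_n .
$$
Then
$$
a_{n+1}\le2^{-n^2}a_n,\qquad\|P_{S_{\ge n}}\omega_*\|\le Cna_n .\tag{3.9}
$$
In particular $\|\omega_*+f\|\le1$ for $f\in\mathcal A$. Since $h_n\to\infty$, (3.2) shows that $\omega_*\in C^\infty$.

## 4. Proof of Theorem 2.3

We prove a stronger statement, which allows an error in the equation. Put $Y_n^*(t)=\sup_{[0,t]}Y_n$.

**Proposition 4.1.** *There is no $z=P_Sz\in C([0,1];H^1)$ with $\|z\|\le1$ that satisfies, coefficient by coefficient,*
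$$
z(t)=\omega_*+\int_0^tP_SB(z)\,dt'+\rho(t),\tag{4.1}
$$
*where*
$$
\|P_{S_{\ge n}}\rho(t)\|\le\lambda_n^{-1}\big(Y_n^*(t)+a_n\big)\qquad(n\ge n_0,\ 0\le t\le1).\tag{4.2}
$$

Theorem 2.3 follows by taking $\rho=P_Sf$, because $\|P_{S_{\ge n}}f\|\le e^{-\lambda_n}\le\lambda_n^{-1}a_n$. In the rest of this section we suppose that such a $z$ exists.

### 4.1. Comparison with the linear problem

Let $c_n(t)\in\mathcal H_n$ solve
$$
\dot c_n=L_n(t)c_n,\qquad c_n(0)=a_nE_n(1,\phi_{n-1}),
$$
where $L_n(t)$ is formed from $z(t)$. Define
$$
F_n=|w_o|^{-1/2}(c_n)_o\in\ell^2(I_{n-1}),\qquad\tau_n(t)=\sigma_n\Gamma_n\int_0^t\|F_{n-1}\|,\qquad s_n=a_ne^{\tau_n},
$$
with $\tau_{n_0}=0$. Each $s_n$ is nondecreasing. Consider the conditions
$$
Y_{n+1}\le n^{-12}s_n,\qquad\tau_n\le n^4\qquad\text{for all }n\ge n_0 .\tag{4.3}
$$

**Lemma 4.2.** *Suppose that (4.3) holds on $[0,T]$. Then, on this interval, for every $n\ge n_0$ and every chain $\pi$ of generation $n$,*
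$$
cs_n\le\|F_n\|\le Cs_n,\qquad cs_n\le Y_n\le Cns_n,\tag{4.4}
$$
$$
\Big\|\frac{F_n}{\|F_n\|}-\phi_n\Big\|\le n^{-10},\qquad\|A^\pi-\kappa_\pi F_n\otimes\mathbf 1_n\|\le n^{-17}\ell_\pi^{-1}\|F_n\| .\tag{4.5}
$$

*Proof.* We use induction on $n$. Only (4.5) is taken from the preceding generation, so the constants do not accumulate.

*Step 1: the linear solution.* Let $n>n_0$. Let $L^0$ be the operator of Lemma 3.3 with $T=T[F_{n-1}\otimes\mathbf 1_{n-1}]$. Then $\sigma_n\|T\|=\dot\tau_n$. By (3.4), (4.5) and $b_j\le C\ell_{\pi(j)}$,
$$
\|L_n-L^0\|\le Cn^{-17}\sqrt{M_{n-1}}\,\|F_{n-1}\|\le Cn^{-15}\dot\tau_n .
$$
By (4.3), the time integral of the right side is at most $Cn^{-11}$.

Let $U$ be the propagator of $L_n$, and let $c^0$ solve $\dot c^0=L^0c^0$ with $c^0(0)=c_n(0)$. Lemma 3.3, Duhamel's formula and Gronwall's lemma give
$$
\|U(t,t')\|\le C\,\frac{s_n(t)}{s_n(t')},\qquad\|c_n-c^0\|\le Cn^{-11}s_n .\tag{4.6}
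$$
By (3.8), $c^0=a_nE_n(\zeta,\eta)$. Here $(\zeta,\eta)$ solves the system of Lemma 3.4 in the time $\tau_n$, with $f=F_{n-1}/\|F_{n-1}\|$, $\phi=\phi_{n-1}$ and $\delta=(n-1)^{-10}$. Therefore
$$
a_n|\zeta|=s_n\big(1+O(n^{-16})\big),\qquad|\arg\zeta|\le\tfrac12(n-1)^{-10}+Cn^{-16}.
$$
Since $F_n=|w_o|^{-1/2}e_oa_n\zeta\phi_n+O(n^{-11}s_n)$, we obtain $\|c_n\|\asymp\|F_n\|\asymp s_n$ and the first inequality in (4.5).

For $n=n_0$, these conclusions and the bound on $U$ are immediate.

*Step 2: the actual solution.* Put $d^\pi=Z^\pi-\kappa_\pi c_n\otimes\mathbf 1_n$. Let $\rho^\pi$ denote the coordinates of $\rho$ on $\pi$. By (4.1),
$$
d^\pi(t)=\rho^\pi(t)+\int_0^tU(t,t')\big(g^\pi+L_n\rho^\pi\big)(t')\,dt' .
$$
Let $N=\sup_{[0,T]}Y_n/s_n$. This is finite, and $Y_n^*\le Ns_n$. From (3.6), (3.7), (4.2), (4.3) and (4.6),
$$
\frac{\|d^\pi\|}{s_n}\le\nu_n(N+1)+C\ell_\pi^{-1}n^{-24}\int_0^T\sqrt{M_n}\,s_n\,dt .
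$$
By Step 1, the last integral is at most $Cn^2\tau_{n+1}(T)\le Cn^6$.

Summing squares over the at most $Cn^2$ chains, and using (4.3) for $Y_{n+1}$, we get $N\le Cn+\nu_nN$. Hence $N\le Cn$. As $\ell_\pi\le2^{Cn^2}$, it follows that
$$
\|d^\pi\|\le Cn^{-18}\ell_\pi^{-1}s_n .
$$
This proves the second inequality in (4.5). Applied to a chain with $\kappa_\pi=1$, it also gives $Y_n\ge cs_n$. ∎

### 4.2. Proof of Proposition 4.1

We first show that only finitely many of the conditions (4.3) can fail. Since $z$ is bounded in $H^1$, we have $y_n\le\lambda_n^{-1}\sup_t\|z\|_{H^1}$. By (3.7), uniformly on $[0,1]$,
$$
\|L_n\|\to0,\qquad\|P_{S_{\ge n}}B(z)\|\le o(1)\,Y_n\qquad(n\to\infty).
$$
The first fact gives $\|F_n\|\le Ca_n$ for large $n$, and hence $\tau_{n+1}(1)\to0$. The second, with (3.9), (4.1) and (4.2), gives $Y_n^*(1)\le Cna_n$ for large $n$. So both inequalities in (4.3) are strict on $[0,1]$ for all large $n$.

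At $t=0$ they are strict for every $n$, by (3.9) and (4.2). There is therefore a largest $T\in(0,1]$ such that (4.3) holds on $[0,T]$.

Suppose that $T=1$. Then
$$
\tau_{n_0+1}(1)\ge c\,n_0^{-2}\sqrt{M_{n_0}}\,a_{n_0}=c\,n_0^{-2}M_{n_0}^{1/4}>(n_0+1)^4,
$$
which contradicts (4.3).

So $T<1$, and one of the inequalities in (4.3) is an equality at $T$. By (4.4), $s_n\le CY_n\le C$, and hence $\tau_n\le\log(C/a_n)<n^4$. It follows that $Y_{n+1}(T)=n^{-12}s_n(T)$ for some $n$. By (4.4),
$$
s_{n+1}(T)\ge cn^{-13}s_n(T).
$$
On $[0,T]$ we have $\dot s_{n+1}\le C\sqrt{M_n}\,s_n(T)\,s_{n+1}$. Also $s_{n+1}(0)\le2^{-n^2}s_n(T)$. Integration gives
$$
\int_0^Ts_{n+1}\,dt\ge\frac{c\,n^{-13}}{\sqrt{M_n}} .
$$
Consequently,
$$
\tau_{n+2}(T)\ge cn^{-2}\sqrt{M_{n+1}}\int_0^Ts_{n+1}\,dt\ge cn^{-15}(n+1)^{20}>(n+2)^4 .
$$
This again contradicts (4.3). ∎

## 5. Proofs of Theorem 2.1 and Proposition 2.4

### 5.1. The symbol

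**Lemma 5.1.** *Let $S$ be the set of Section 3, or the empty set. There is a dispersive operator of order $21$ whose symbol vanishes on $S$ and satisfies*
$$
|q(k)+q(l)+q(m)|\ge R^7,\qquad R=\max(|k|,|l|,|m|),\tag{5.1}
$$
*whenever $k,l,m\in\mathbb Z^2$, $k+l+m=0$, $l\times m\ne0$, and $k,l,m$ are not all in $S$.*

*Proof.* Constants in this proof may depend on $S$. For $k\in S_n$ put $r_k=D_{n-2}/2$. The open discs of radius $r_k$ about the points $k\in S$ are disjoint. By (3.2), $r_k\le|k|/2$ and $r_k=|k|^{1-o(1)}$.

Let $\varphi$ be an even smooth function supported in the open unit disc, with $0\le\varphi\le1$ and $\varphi(0)=1$. Put
$$
V(\xi)=1-\sum_{k\in S}\varphi\Big(\frac{\xi-k}{r_k}\Big)\Big(1-\frac{|\xi-k|^2}{r_k^2}\Big).
$$
Then $V$ is even and vanishes on $S$. At every other nonzero lattice point, $V(k)\ge|k|^{-2}$. Since $r_k=|k|^{1-o(1)}$, we have $|\partial^\alpha V|\le C_\alpha(1+|\xi|)^{1-|\alpha|}$ for every $\alpha$.

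Let $\vartheta$ be smooth and radial, equal to $1$ for $1\le|\xi|\le2$, and supported in $\frac12<|\xi|<4$. Let $H_j$ be homogeneous cubic polynomials whose coefficients are independent and uniform on $[-1,1]$. Every realization of
$$
q(\xi)=V(\xi)\sum_{j\ge0}2^{20j}\,\vartheta(2^{-j}\xi)\,H_j(2^{-j}\xi)
$$
is a real odd symbol of order $21$ that vanishes on $S$.

Fix a triple as in the statement, labelled so that $k$ is its longest member outside $S$. Then $|k|\ge cR^{0.99}$. Indeed, if $|k|<R/2$, then $l$ and $m$ have length at least $R/2$ and lie in $S$. In that case $|k|$ is the distance between the distinct points $l$ and $-m$ of $S$.

Choose $j$ with $2^j\le|k|<2^{j+1}$. The cubic
$$
H(\xi)=\frac{(\xi\times l)(\xi\times m)(\xi\cdot k)}{|l|\,|m|\,|k|}
$$
has bounded coefficients and vanishes on the multiples of $l$ and of $m$. Also $|H(2^{-j}k)|\ge R^{-4}$, because $k\times l$ and $k\times m$ are nonzero integers.

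Adding $H$ to $H_j$ therefore changes $q(k)+q(l)+q(m)$ by at least $c|k|^{18}R^{-4}\ge cR^{13}$. So this sum depends on one of the four coefficients of $H_j$ with a slope of size at least $cR^{13}$. It follows that
$$
\mathbb P\big(|q(k)+q(l)+q(m)|<\varepsilon R^7\big)\le C\varepsilon R^{-6}.
$$
The sum of $R^{-6}$ over all triples is finite. For small $\varepsilon$, some realization avoids all these events. Dividing it by $\varepsilon$ gives (5.1). ∎

### 5.2. The non-resonant terms

Let $q$ be as in Lemma 5.1. Let $\omega$ be a smooth solution of (1.1) with $|\beta|\ge1$ and $\|\omega\|\le1$, and consider times $t\le1$. Put $v_k=e^{-i\beta q(k)t}\omega_k$, so that $v=\omega$ on $S$. Then
$$
\dot v_k=\frac12\sum_{l+m=k}\gamma(l,m)\,e^{i\beta(q(l)+q(m)-q(k))t}\,v_lv_m,\qquad|\dot v_k|\le|k|\sum_{l+m=k}|v_l||v_m|\le|k| .\tag{5.2}
$$
Separating the triads contained in $S$, we write
$$
v(t)=v(0)+\int_0^tP_SB(P_S\omega)\,dt'+\mathcal R(t).\tag{5.3}
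$$
Collinear triads have $\gamma=0$. In every other term of $\mathcal R_k$ we integrate by parts in time and use (5.1). This gives
$$
|\mathcal R_k(t)|\le C\sum_{l+m=k}R^{-6}\sup_{[0,t]}\big(|v_l||v_m|+|\dot v_l||v_m|\big),\tag{5.4}
$$
where $R=\max(|k|,|l|,|m|)$ and $C$ is absolute. In particular, by (5.2),
$$
|\mathcal R_k(t)|\le C\sum_{l+m=k}R^{-5}\le C|k|^{-3}.\tag{5.5}
$$

### 5.3. Proof of Proposition 2.4

Take $S=\emptyset$. By the scaling used for Corollary 2.2, we may assume that $\|\omega\|\le1$. For a general $\beta\ne0$ and $t\le T$, the derivation of (5.5) gives
$$
|v_k(t)-v_k(0)|\le C(1+T)|\beta|^{-1}|k|^{-3}.
$$
Hence $\|\nabla u\|_{L^\infty}\le\sum_k|\omega_k|$ stays bounded on bounded time intervals. By (1.4), $T_*=\infty$. ∎

### 5.4. Proof of Theorem 2.1

Take $S$ and $\omega_*$ from Section 3, and $q$ from Lemma 5.1. Suppose that the solution with datum $\omega_*+f$ is smooth on $[0,1]$. By (5.3), $z=P_S\omega$ satisfies (4.1) with $\rho=P_S(f+\mathcal R)$. It remains to verify (4.2).

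The bound (5.5) is too weak for this, since the seeds $a_n$ decay faster than any power of the frequency. We improve it using Lemma 3.1(b).

Fix $n$ and $t$. Write $G(j)=G_n(j)$, and put
$$
W_j=\sup_{[0,t]}\Big(\sum_{k\notin G(j)}|v_k|^2\Big)^{1/2}.
$$
Let $l+m=k\notin G(3j)$. One of $l,m$ lies outside $G(j)$, so $|v_l||v_m|\le W_j$.

Moreover, either $m\notin G(j)$ or $l\notin G(2j)$. In the first case $|\dot v_l||v_m|\le|l|W_j$. In the second case, each product in the formula (5.2) for $\dot v_l$ has a factor outside $G(j)$, so $|\dot v_l|\le2|l|W_j$.

Thus (5.4) gives $|\mathcal R_k|\le C|k|^{-3}W_j$ on $[0,t]$. Every $k\notin G(3j)$ has $|k|>\lambda_n$. Therefore
$$
\sup_{[0,t]}\Big(\sum_{k\notin G(3j)}|\mathcal R_k|^2\Big)^{1/2}\le C\lambda_n^{-2}W_j .\tag{5.6}
$$

A mode outside $G(3j)$ belongs either to $S_{\ge n}$ or to the complement of $S$. In the latter case $v_k=f_k+\mathcal R_k$. Hence
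$$
W_{3j}\le Y_n^*(t)+e^{-\lambda_n}+\lambda_n^{-1}W_j .
$$
Starting from $W_1\le1$ and iterating $h_n$ times, we get
$$
W_{3^{h_n}}\le2Y_n^*(t)+2e^{-\lambda_n}+\lambda_n^{-h_n}\le2\big(Y_n^*(t)+a_n\big).
$$

By Lemma 3.1(b) and monotonicity, $S_{\ge n}$ is disjoint from $G(3^{h_n+1})$. So (5.6), with $j=3^{h_n}$, yields
$$
\|P_{S_{\ge n}}\rho(t)\|\le e^{-\lambda_n}+C\lambda_n^{-2}\big(Y_n^*(t)+a_n\big)\le\lambda_n^{-1}\big(Y_n^*(t)+a_n\big).
$$
This is (4.2), which contradicts Proposition 4.1. Hence $T_*\le1$. ∎
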